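\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Y}{\mathbb Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\bg}{\overline G}
\newcommand{\bc}{\overline{\mathcal C}}
\newcommand{\hH}{\widehat H}
\newcommand{\tv}{\pitchfork}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
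\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Cohomology of Dehn fillings of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrosyan and Sun obtained a spectral sequence and an excision isomorphism for deep Dehn fillings of hyperbolically embedded subgroups. We prove both for fillings of any finite rank, in which distinct filling subgroups may commute. Their theorem is the case of rank one. In higher rank the Cohen--Lyndon property fails, and we compute the homology of the kernel in all degrees from a transfinite sequence of amalgams. As an application we treat quotients of mapping class groups, and of their subgroups, by large powers of finitely many elements with connected supports. The supports may be disjoint, nested or overlapping.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dehn fillings of rank one}
Let $N\lhd H\leq G$, let $K$ be the normal closure of $N$ in $G$, and put $\bg=G/K$ and $\overline H=H/N$. When $H$ is hyperbolically embedded and $N$ avoids a suitable finite set of non-trivial elements, $\bg$ keeps much of the negative curvature of $G$ \cite{Osi,GM,DGO}. Sun \cite{Sun} proved that $K$ is then a free product of conjugates of $N$ indexed by $\bg/\overline H$. From this \emph{Cohen--Lyndon property}, Petrosyan and Sun deduced the following.

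\begin{theorem}[{Petrosyan--Sun \cite{PS}}]\label{thm:PS}
Let $H$ be hyperbolically embedded in $G$, let $N\lhd H$ be sufficiently deep, and let $A$ be a $\bg$-module. There is a spectral sequence converging to $H^*(G;A)$ with $E_2^{p,0}=H^p(\bg;A)$ and $E_2^{p,q}=H^p(\overline H;H^q(N;A))$ for $q>0$. Moreover, $H^*(\bg,\overline H;A)\cong H^*(G,H;A)$.
\end{theorem}

Wang \cite{Wan} found a different spectral sequence for relatively hyperbolic groups. A recent application of the excision isomorphism appears in \cite{FFS}.

\subsection{Dehn fillings of higher rank}
Hyperbolically embedded subgroups are almost malnormal, and this excludes many natural quotients. For instance, a mapping class with small support commutes with some of its conjugates. The normal closure of a power of such a class contains $\Z^2$, so it is not a free product of cyclic groups.

Dahmani \cite{Dah} introduced composite rotating families to handle commuting conjugates. He showed that, for a closed surface, sufficiently divisible powers of Dehn twists generate a group with a presentation by commutators. The geometry of the quotients is studied in \cite{DHS,BHMS}, and Mangioni and Sisto \cite{MS} study fillings of hierarchically hyperbolic groups through cusped spaces. Under separation hypotheses on the supports, Clay, Mangahas and Margalit \cite{CMM} proved that normal closures of powers are right-angled Artin groups. Without such hypotheses this can fail, see the introduction of \cite{Dah}.

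\subsection{Motivation}
A presentation does not determine the higher homology of the kernel in any direct way, and no graph product decomposition is available in general.

\begin{question}
Does Theorem \ref{thm:PS} extend to fillings in which conjugates of the filling subgroups commute?
\end{question}

We show that it does, once the set $G/H$ is replaced by the simplicial complex that records the commutation. We are not aware of an earlier result of this kind for general fillings of rank at least two.

\section{Statements of main results}

\subsection{Cohomological properties}
Our axioms are those of Bestvina, Bromberg and Fujiwara \cite{BBF}, with an orthogonality relation as in \cite{Dah}. Unlike \cite{Dah}, we do not require an invariant finite colouring by sets of pairwise transverse points.

Let $\Y$ be a $G$-set with an invariant, symmetric, irreflexive relation $\perp$. Two points are \emph{transverse}, written $u\tv v$, if they are neither equal nor orthogonal. A \emph{simplex} is a set $\sigma$ of pairwise orthogonal points, possibly empty. Let $\lk\sigma$ be the set of points orthogonal to all points of $\sigma$, and let $\st\sigma=\sigma\cup\lk\sigma$.

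\begin{definition}
Suppose that each $v\in\Y$ has a symmetric function $d_v(x,y)\in[0,\infty]$, defined for $x,y\tv v$, which satisfies the triangle inequality, and that $d_{gv}(gx,gy)=d_v(x,y)$ for $g\in G$. This is a \emph{projection system} of \emph{rank} $r<\infty$ with constant $\theta>0$ if the following hold.
\begin{enumerate}
\item[(P0)] The largest simplices have $r$ points, and every point is transverse to some point.
\item[(P1)] If $d_v(x,y)>\theta$, then $x\tv y$.
\item[(P2)] If $d_v(x,u)>\theta$, then $d_u(x,v)\leq\theta$.
\item[(P3)] For all $x,y$, only finitely many $v$ satisfy $d_v(x,y)>\theta$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{filling} is a family of subgroups $N_v\leq G$, indexed by an invariant set $V\subseteq\Y$, such that $gN_vg^{-1}=N_{gv}$, the group $N_v$ fixes $\st v$ pointwise, and $N_u$ commutes with $N_v$ when $u\perp v$. Put $N_v=1$ for $v\notin V$. Write $K(U)=\langle N_u:u\in U\rangle$ for $U\subseteq\Y$, and $N_\sigma=K(\sigma)$ for a simplex $\sigma$.

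The filling is \emph{$L$-deep} if
\begin{equation}\label{eq:deep}
d_v(x,tcx)\geq L\qquad\text{for all } v,\ x\tv v,\ t\in N_v\sm\{1\}
\end{equation}
whenever $c\in N_\sigma$ for a simplex $\sigma\subseteq\lk v$. It is \emph{strongly $L$-deep} if \eqref{eq:deep} holds for all $c\in K(\lk v)$. It is \emph{sufficiently deep} if it is $240r\theta$-deep or strongly $40\theta$-deep.
\end{definition}

Let $K=K(\Y)$ and $\bg=G/K$. Let $\cC$ be the complex of simplices contained in $V$, including the empty one, and let $\bc=\cC/K$. The setwise stabilisers of $\sigma$ in $G$ and $K$ are $G_\sigma$ and $K_\sigma$, and $\bg_\sigma=G_\sigma/K_\sigma$.

For a sufficiently deep filling, $N_\sigma$ is the direct product of the $N_v$ with $v\in\sigma$, by \eqref{eq:deep} and (P1). Let $e_v$ be its endomorphism killing the factor $N_v$. For trivial coefficients, let $\hH^q(N_\sigma;A)$ and $\hH_q(N_\sigma)$ be the images of the idempotent $\prod_{v\in\sigma}(1-e_v)$ acting on $H^q(N_\sigma;A)$ and $H_q(N_\sigma;\Z)$. For a single point these are the reduced groups.

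\begin{theo}\label{thm:A}
For every sufficiently deep filling and every $\bg$-module $A$ the following hold.
\begin{enumerate}
\item[(i)] There is a spectral sequence
\[
E_2^{p,q}=\begin{cases}
\prod_{\emptyset\neq\sigma\in\cC/G}H^p\big(\bg_\sigma;\hH^q(N_\sigma;A)\big)&q>0\\
H^p(\bg;A)&q=0
\end{cases}
\quad\Longrightarrow\quad H^{p+q}(G;A).
\]
\item[(ii)] (Excision) For all $n$, the quotient maps induce isomorphisms
\[H^n(\bg,\bc;A)\cong H^n(G,\cC;A),\qquad H_n(G,\cC;A)\cong H_n(\bg,\bc;A).\]
\end{enumerate}
\end{theo}

The relative groups are defined in Section \ref{sec:rel}. For $\cC=G/H$ they are those of the pair $(G,H)$. By Proposition \ref{prop:he}, Theorem \ref{thm:PS} and its version for families of subgroups are contained in the case $r=1$.

\begin{corollary}\label{cor:fin}
For a sufficiently deep filling the following hold.
\begin{enumerate}
\item[(i)] $\cd\bg\leq\sup\{\cd G_\sigma+|\sigma|,\ \cd\bg_\tau+|\tau|-1:\ \sigma,\tau\in\cC,\ \tau\neq\emptyset\}$.
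\item[(ii)] If $\cC/G$ is finite and the groups $N_v$ and $G_\sigma$, $\sigma\in\cC$, are of type $FP_\infty$, then so is $\bg$.
\end{enumerate}
\end{corollary}

\subsection{The kernel}
The next theorem takes the place of the Cohen--Lyndon property. In rank one all the groups $C_\alpha$ are trivial, and (i) is a free product decomposition.

\begin{theo}\label{thm:B}
For a sufficiently deep filling the following hold.
\begin{enumerate}
\item[(i)] $K$ is the union of a continuous well-ordered chain of subgroups $P_\alpha$ with $P_0=1$ and
\[P_{\alpha+1}=P_\alpha*_{C_\alpha}(C_\alpha\times N_{v_\alpha}),\qquad v_\alpha\in\Y,\quad C_\alpha\leq K(\lk v_\alpha).\]
\item[(ii)] $K_\sigma=N_\sigma\times K(\lk\sigma)$ for every simplex $\sigma$.
\item[(iii)] For all $q$ and all $\bg$-modules $A$, the inclusions $N_\sigma\to K$ induce isomorphisms of $\bg$-modules
\[
H_q(K;\Z)\cong\bigoplus_{\sigma\in\cC/G}\mathrm{Ind}_{\bg_\sigma}^{\bg}\hH_q(N_\sigma),\qquad
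H^q(K;A)\cong\prod_{\sigma\in\cC/G}\mathrm{CoInd}_{\bg_\sigma}^{\bg}\hH^q(N_\sigma;A).
\]
\end{enumerate}
\end{theo}

\begin{remark}
It is not enough to assume \eqref{eq:deep} for $c=1$. Take a very deep filling of rank one with $N_v\cong\Z$, and replace each point by two orthogonal copies carrying the same group. Then $K$ is free, whereas (iii) would give $H_2(K;\Z)\neq0$. We have not optimised the constants, and we do not know whether the factor $r$ in $240r\theta$ is necessary.
\end{remark}

\subsection{Quotients of mapping class groups}
Let $S$ be a connected oriented hyperbolic surface of finite type. Call $f\in\Mod(S)$ a \emph{block} if it is a non-trivial power of a Dehn twist, or is pseudo-Anosov on a connected essential subsurface and the identity elsewhere. Let $\Lambda(f)$ be its twisting curve or its pair of laminations. A pseudo-Anosov block is \emph{untwisted} if it has bounded orbits in the annular curve graph of each boundary curve of its support.

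\begin{theo}\label{thm:C}
Let $G\leq\Mod(S)$ and let $f_1,\dots,f_m\in G$ be blocks. Assume that if $g\in G$ sends $\Lambda(f_i)$ to $\Lambda(f_j)$, then $i=j$ and $g$ normalises $\langle f_i\rangle$. If some $f_i$ is a twist, assume also that the pseudo-Anosov blocks are untwisted.

There is $n_0$ such that, for all $n_1,\dots,n_m\geq n_0$, the $G$-conjugates of the groups $\langle f_i^{n_i}\rangle$ form a sufficiently deep filling, in which orthogonality means disjointness of supports. Thus Theorems \ref{thm:A} and \ref{thm:B} apply to their normal closure $K$. Moreover:
\begin{enumerate}
\item[(i)] $H_q(K;\Z)$ is free abelian, with one generator for each $K$-orbit of sets of $q$ disjointly supported conjugates;
\item[(ii)] if $G=\Mod(S)$, then $G/K$ is of type $FP_\infty$.
\end{enumerate}
\end{theo}

The first assumption is the counterpart of the condition $N\lhd H$. Nothing is assumed about the relative position of the supports.

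\subsection{Outline of the proofs}
Building $K$ by successive amalgams is the windmill method of \cite{DGO,Dah}. We add one orbit at a time, using a representative that no earlier rotation brings close to a base point. With this choice the convexity constant is the same at every stage, which is why no colouring is needed.

That argument requires strong deepness, which natural distances may lack. If $a,b$ meet once and $v$ bounds the torus they fill, then powers of $T_a^nT_b^n$ twist arbitrarily far about $v$. We therefore construct new distances for which a deep filling is strongly deep. Here we bend paths as in \cite{DHS,CM}.

Finally, the amalgams show that the classifying space of $K$ for the subgroups of the $N_\sigma$ has contractible quotient. The homological statements follow from this.

\subsection{Organization}
Section \ref{sec:prelim} contains preliminaries. Section \ref{sec:tower} describes the kernel of a strongly deep filling, and Section \ref{sec:strong} reduces the general case to that one. Theorems \ref{thm:A} and \ref{thm:B} and Corollary \ref{cor:fin} are proved in Section \ref{sec:coh}. Section \ref{sec:app} treats hyperbolically embedded subgroups and mapping class groups.

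\section{Preliminaries}\label{sec:prelim}

\subsection{Chains}
A hypothesis such as $d_v(x,y)>\theta$ includes the assumption $x,y\tv v$. A finite or infinite sequence $(y_i)$ is a \emph{chain} if consecutive terms are transverse and every \emph{angle} $d_{y_i}(y_{i-1},y_{i+1})$ exceeds $2\theta$.

\begin{lemma}\label{lem:chain}
The terms of a chain are pairwise transverse. For $i<j$ we have $d_{y_j}(y_i,y_{j-1})\leq\theta$ and $d_{y_i}(y_{i+1},y_j)\leq\theta$.
\end{lemma}

\begin{proof}
For $j=i+1$ use (P1). If $d_{y_j}(y_i,y_{j-1})\leq\theta$, then $d_{y_j}(y_i,y_{j+1})>\theta$. Hence $y_i\tv y_{j+1}$ and $d_{y_{j+1}}(y_i,y_j)\leq\theta$. The other inequality is symmetric.
\end{proof}

\begin{lemma}\label{lem:near}
Let $x\tv z$ and $U\subseteq\Y$. There is $x'\in U\cup\{x\}$, transverse to $z$, such that $d_z(x,x')\leq\theta$ and no $w\in U$ has $d_w(x',z)>3\theta$. Moreover, $x'=x$ or $d_{x'}(x,z)>2\theta$.
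\end{lemma}

\begin{proof}
Put $x_0=x$ and, for as long as possible, choose $x_{i+1}\in U$ with $d_{x_{i+1}}(x_i,z)>3\theta$. By (P2), $d_{x_i}(x_{i+1},z)\leq\theta$, so $x_0,\dots,x_j,z$ is a chain. By Lemma \ref{lem:chain} the $x_j$ are distinct, $d_z(x,x_j)\leq\theta$, and $d_{x_j}(x,z)>2\theta$ for $j\geq1$. The process stops by (P3). Let $x'$ be its last term.
\end{proof}

\begin{lemma}\label{lem:quot}
Let $Q_v\leq G_v$ satisfy $gQ_vg^{-1}=Q_{gv}$. The functions $\inf_{c\in Q_v}d_v(x,cy)$ form a projection system with the same constant.
\end{lemma}

\begin{proof}
Symmetry and the triangle inequality follow from invariance. Axioms (P1)--(P3) persist when the distances decrease.
\end{proof}

\subsection{Cohomology of products and pairs}\label{sec:rel}
Expanding $1=\prod_{v\in\sigma}(e_v+(1-e_v))$ gives
\begin{equation}\label{eq:split}
H_q(N_\sigma;\Z)=\bigoplus_{\tau\subseteq\sigma}\hH_q(N_\tau),\qquad
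H^q(N_\sigma;A)=\prod_{\tau\subseteq\sigma}\hH^q(N_\tau;A).
\end{equation}
These splittings are compatible with inclusions of simplices and with conjugation.

Let $D(\cC)$ be the augmented oriented chain complex of $\cC$, with $\sigma$ in degree $|\sigma|$. For a free $\Z G$-resolution $R$ of $\Z$, define
\[H^*(G,\cC;A)=H^*\Hom_G(R\otimes D(\cC),A),\qquad H_*(G,\cC;A)=H_*\big((R\otimes D(\cC))\otimes_GA\big).\]
Any other free resolution of the complex $D(\cC)$ gives the same groups, and the definition applies equally to the cell complex $\bc$. If $\cC=G/H$, then $D(\cC)$ is quasi-isomorphic to $\ker(\Z[G/H]\to\Z)$ placed in degree one, so we recover the usual groups of the pair.

There is a long exact sequence
\[\cdots\to H^n(G,\cC;A)\to H^n(G;A)\to H^n_G(\cC;A)\to\cdots.\]
The groups $H^q(G_\sigma;A)$, with coefficients twisted by orientation, form the first page of a spectral sequence for $H^*(G,\cC;A)$, where they lie in total degree $q+|\sigma|$. Those with $\sigma\neq\emptyset$ do the same for $H^*_G(\cC;A)$, in total degree $q+|\sigma|-1$. See \cite[Chapter VII]{Bro}.

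\section{The kernel of a strongly deep filling}\label{sec:tower}

In this section the filling is strongly $L$-deep, with $L\geq40\theta$.

\subsection{Two normalisations}
First we add a base point. Choose a finite ordered set $F\subseteq\Y$ such that every point is transverse to a member of $F$. A maximal simplex, together with a point transverse to each of its vertices, will do. Adjoin to $\Y$ a free orbit $Go$ of points that are transverse to all other points, with $d_{go}=0$ and $N_{go}=1$. For $v\in\Y$, evaluate $d_v$ at $go$ by substituting the first member of $gF$ that is transverse to $v$.

Invariance, (P0), (P1), (P3) and strong deepness clearly persist. For (P2), suppose that $d_v(o,u)>\theta$ with $u,v\in\Y$, and let $x_u,x_v\in F$ be the points substituted for $o$. By (P1), $x_v\tv u$, so $x_u\leq x_v$. If $x_u=x_v$, the original (P2) applies. Otherwise $x_u$ is not transverse to $v$, and $d_u(x_u,v)\leq\theta$ by (P1). The symbol $\Y$ continues to denote the original set.

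Next we apply Lemma \ref{lem:quot} with $Q_v=K(\lk v)$. We may then assume that
\begin{equation}\label{eq:nodrift}
d_v(x,cy)=d_v(x,y)\ \text{ for }c\in K(\lk v),\qquad d_v(x,tx)\geq L\ \text{ for }t\in N_v\sm\{1\}.
\end{equation}

\subsection{Admissible sequences}
For a sequence $(v_\alpha)_{\alpha<\kappa}$ in $\Y$ indexed by an ordinal, put
\begin{gather*}
P_\alpha=\langle N_{v_\beta}:\beta<\alpha\rangle,\qquad W_\alpha=P_\alpha\{v_\beta:\beta<\alpha\}\qquad(\alpha\leq\kappa),\\
B_\alpha=\{o\}\cup\{v_\beta:\beta\leq\alpha\},\qquad C_\alpha=K(W_\alpha\cap\lk v_\alpha)\qquad(\alpha<\kappa).
\end{gather*}
Thus $P_\alpha=K(W_\alpha)$. A point $y$ is \emph{$M$-reduced at $\beta$} if there are no $g\in P_\beta$ and $t\in N_{v_\beta}\sm\{1\}$ with $gy\tv v_\beta$ and $d_{v_\beta}(to,gy)\leq M$. This property depends only on the orbit $P_\beta y$. The sequence is \emph{admissible} if for each $\alpha<\kappa$:
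\begin{enumerate}
\item[(T1)] $v_\alpha\notin W_\alpha$;
\item[(T2)] no $u\in\Y\sm W_\alpha$ has $d_u(o,v_\alpha)>3\theta$;
\item[(T3)] $v_\alpha$ is $16\theta$-reduced at every $\beta<\alpha$.
\end{enumerate}

\begin{proposition}\label{prop:tower}
An admissible sequence has the following properties.
\begin{enumerate}
\item[(a)] Let $\alpha\leq\kappa$, $k\in P_\alpha$ and $x\in\Y$. If $kx$ is not transverse to $x$, then $k\in K(W_\alpha\cap\st x)$.
\item[(b)] Let $\alpha<\kappa$ and $u\in\Y\sm W_\alpha$. If $x,y\in P_\alpha B_\alpha$ are transverse to $u$, then $d_u(x,y)\leq11\theta$.
\item[(c)] $P_{\alpha+1}=P_\alpha*_{C_\alpha}(C_\alpha\times N_{v_\alpha})$ for $\alpha<\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (a) and (b) by a joint transfinite induction.

\emph{Step 1: consequences of (a) and (b) at an ordinal $\beta$.} Write $v=v_\beta$. By (a), $gv\tv v$ for $g\in P_\beta\sm C_\beta$. By (b) and \eqref{eq:nodrift}, if $x,y\in P_\beta B_\beta$ are transverse to $v$ and $t\in N_v\sm\{1\}$, then
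\begin{equation}\label{eq:angle}
d_v(x,ty)\geq L-11\theta\geq29\theta.
\end{equation}
Consider a word
\begin{equation}\label{eq:word}
k=g_0t_1g_1\cdots t_mg_m,\qquad m\geq1,\quad g_i\in P_\beta,\quad t_i\in N_v\sm\{1\},
\end{equation}
with $g_i\notin C_\beta$ for $0<i<m$. Put $h_i=g_0t_1\cdots g_{i-1}$ and $y_i=h_iv$. In the sequence
\begin{equation}\label{eq:chain}
o,\ y_1,\ \dots,\ y_m,\ ko,
\end{equation}
the element $h_i^{-1}$ takes the predecessor of $y_i$ to $g_0^{-1}o$ or $g_{i-1}^{-1}v$, and its successor to $t_ig_iv$ or $t_mg_mo$. By \eqref{eq:angle}, the sequence is a chain with all angles at least $L-11\theta$. Hence $ko\neq o$. Every element of the abstract amalgam outside $P_\beta$ has the form \eqref{eq:word}, so (c) holds at $\beta$.

The \emph{complexity} of $k\neq1$ is the pair $(\beta,m)$, where $k\in P_{\beta+1}\sm P_\beta$ and $m$ is minimal in \eqref{eq:word}. We order complexities lexicographically and give the identity the least one. The element $s_i=h_it_i^{-1}h_i^{-1}$ lies in $N_{y_i}$, and $s_ik$ has smaller complexity than $k$.

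From now on assume (a) and (b) at all $\beta<\alpha$.

\emph{Step 2: proof of (a) at $\alpha$.} Only the case $\alpha=\beta+1$ needs an argument. We induct on the translation length of $k$ on the Bass--Serre tree of $P_{\beta+1}$.

If $k$ is elliptic, conjugating $k$ and translating $x$ reduces us to $k\in P_\beta$, which is known, or to $k=ct$ with $c\in C_\beta$ and $t\in N_{v_\beta}\sm\{1\}$. In the second case \eqref{eq:nodrift} and (P1) force $v_\beta\in\st x$. Then $cx=kx$, and we apply (a) at $\beta$ to $c$.

Suppose that $k$ is hyperbolic. The vertices $g(C_\beta\times N_{v_\beta})$ on its axis give points $gv_\beta$. As in Step 1, these form a chain $(y_i)_{i\in\Z}$ with angles at least $29\theta$, and $ky_i=y_{i+p}$ for some $p\geq1$. We claim that some $y_i$ lies in $\st x$. The argument follows \cite[Section 3]{CM}.

Assume not, and put $a_i=d_{y_i}(y_{i-1},x)$ and $b_i=d_{y_i}(x,y_{i+1})$, so that $a_i+b_i\geq29\theta$. If $b_i>\theta$, then $a_{i+1}\leq\theta$ by (P2), and so $b_{i+1}\geq28\theta$. If every $b_i$ exceeded $\theta$, Lemma \ref{lem:chain} would give $d_{y_i}(x,y_0)>\theta$ for all $i<0$. If none did, it would give the same for all $i>0$. Both contradict (P3). So there is a least $j$ with $b_j>\theta$, and $b_{j-p},a_{j+p}\leq\theta$. Every $y_i$ is transverse to $x$ and to $kx$, and $d_{y_i}(x,kx)\leq\theta$ by (P1). Therefore
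\[b_j\leq\theta+d_{y_j}(kx,y_{j+1})=\theta+b_{j-p}\leq2\theta,\qquad
a_j=d_{y_{j+p}}(y_{j+p-1},kx)\leq a_{j+p}+\theta\leq2\theta.\]
This contradiction proves the claim.

Take $y_i\in\st x$. Some $s\in N_{y_i}$ sends the outgoing edge of the axis at the corresponding vertex to the incoming one. Then $sk$ has smaller translation length than $k$, and $skx$ is not transverse to $sx=x$. By induction $sk$, and hence $k$, lies in $K(W_\alpha\cap\st x)$.

\emph{Step 3: proof of (b) at $\alpha$.} Say that $a$ is \emph{adjacent} to $u$ if $a\tv u$ and no $w\in W_\alpha$ has $d_w(a,u)>3\theta$. By Lemma \ref{lem:near} and $P_\alpha$-invariance, it suffices to prove the following.
\begin{quote}
If $u\in\Y\sm W_\alpha$, $k\in P_\alpha$, and $a\in B_\alpha$ and $b\in kB_\alpha$ are adjacent to $u$, then $d_u(a,b)\leq9\theta$.
\end{quote}
We induct on the complexity of $k$. By (T2), $d_u(a,o)\leq3\theta$ and $d_u(b,ko)\leq3\theta$, which settles $k=1$. Otherwise write $k$ as in \eqref{eq:word}, with $(\beta,m)$ its complexity.

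Suppose that some $y_i$ is not transverse to $a$, $u$ or $b$, so that $s=s_i$ fixes this point. In the three cases replace $(a,u,b,k)$ by
\[(a,su,sb,sk),\qquad(a,u,sb,sk),\qquad(a,u,b,sk)\]
respectively. The hypotheses persist and the complexity drops. The distance to be bounded is unchanged: in the second case $y_i\perp u$, because $u\notin W_\alpha$, and \eqref{eq:nodrift} applies.

So let all $y_i$ be transverse to $a$, $u$ and $b$. Every point of $B_\alpha$ is $16\theta$-reduced at $\beta$, by \eqref{eq:angle} if it lies in $B_\beta$ and by (T3) otherwise. Thus $d_{y_1}(g_0t_1o,a)>16\theta$, and adjacency gives $d_{y_1}(g_0t_1o,u)>13\theta$. Let $z$ be a term of \eqref{eq:chain} after $y_1$. By (b) at $\beta$ and Lemma \ref{lem:chain}, $d_{y_1}(g_0t_1o,z)\leq12\theta$. Hence $d_{y_1}(z,u)>\theta$, and so $d_u(y_1,z)\leq\theta$.

In particular $d_u(y_1,ko)\leq\theta$ and $d_u(y_1,y_m)\leq\theta$, the latter by (P1) if $m=1$. The same argument for $k^{-1}$ and $k^{-1}b$ gives $d_u(o,y_m)\leq\theta$. Thus $d_u(o,ko)\leq3\theta$ and $d_u(a,b)\leq9\theta$.
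\end{proof}

\subsection{Existence}

\begin{proposition}\label{prop:exist}
There is an admissible sequence with $W_\kappa=\Y$, and hence with $P_\kappa=K$.
\end{proposition}

\begin{proof}
It suffices to extend an admissible sequence with $W_\kappa\neq\Y$ by one term. We use the following consequence of \eqref{eq:angle}. If $g$ and $t$ witness that a point $y$ is not $17\theta$-reduced at $\beta$, then
\begin{equation}\label{eq:witness}
d_w(o,y)\geq12\theta\qquad\text{for }w=g^{-1}v_\beta\in W_{\beta+1}\sm W_\beta.
\end{equation}

We first show that every orbit $P_{\beta+1}y$ contains a point that is $17\theta$-reduced at $\beta$. Suppose not, and write $v=v_\beta$. Starting from $z_0=y$, we can choose $g_{i-1}\in P_\beta$ and $t_i\in N_v\sm\{1\}$ for all $i\geq1$ so that $z_i=t_i^{-1}g_{i-1}^{-1}z_{i-1}$ satisfies $d_v(o,z_i)\leq17\theta$. If $g_i\in C_\beta$ for some $i\geq1$, then \eqref{eq:nodrift} gives $d_v(t_{i+1}o,z_i)\leq17\theta$. Then $d_v(o,t_{i+1}o)\leq34\theta<L$, which is impossible. So the points $y_i=g_0t_1\cdots g_{i-1}v$ form an infinite chain. For $i\geq2$, \eqref{eq:angle} gives
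\[d_{y_i}(y_{i-1},y)=d_v(g_{i-1}^{-1}v,t_iz_i)\geq29\theta-17\theta.\]
Hence $d_{y_i}(y_1,y)>\theta$ for all $i\geq2$, contradicting (P3).

Next we show, by induction on $\gamma\leq\kappa$, that every orbit $P_\gamma y$ contains a point that is $17\theta$-reduced at all $\beta<\gamma$. If $\gamma=\beta+1$, first make $y$ reduced at $\beta$, and then apply the induction hypothesis inside its $P_\beta$-orbit. If $\gamma$ is a limit, then by \eqref{eq:witness} and (P3) the point $y$ fails to be reduced at only finitely many $\beta<\gamma$. Apply the induction hypothesis to some $\gamma'<\gamma$ exceeding all of them. Moving inside $P_{\gamma'}y$ does not affect the conditions at $\beta\geq\gamma'$.

So there is $y\in\Y\sm W_\kappa$ that is $17\theta$-reduced at all $\beta<\kappa$. Lemma \ref{lem:near}, applied to $y$, $o$ and $U=\Y\sm W_\kappa$, gives a point $v$ satisfying (T1) and (T2). If $v=y$, then (T3) holds. Otherwise $d_v(y,o)>2\theta$. Suppose that $g$ and $t$ witness that $v$ is not $16\theta$-reduced at $\beta$, and let $w=g^{-1}v_\beta$. By \eqref{eq:witness} and (P2), $d_v(o,w)\leq\theta$. Hence $d_v(y,w)>\theta$, so $y\tv w$ and $d_w(y,v)\leq\theta$. Then $d_{v_\beta}(to,gy)\leq17\theta$, a contradiction. We may therefore take $v_\kappa=v$.
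\end{proof}

The following shortening statement refers to the original distances. What matters later is that only an additive constant is lost.

\begin{corollary}\label{cor:short}
Let $x\in\Y$. Every $k\in K$ can be brought to $1$ by finitely many moves $k\mapsto sk$ with $s\in N_u\sm\{1\}$, where either $u$ fails to be transverse to one of $x,kx$, or $d_u(x,kx)\geq L-12\theta$.
\end{corollary}

\begin{proof}
Choose $F$ with first member $x$. For $k\neq1$ take $u=y_1$ and $s=s_1$, which lowers the complexity. Lemma \ref{lem:chain} applied to \eqref{eq:chain} gives $d_u(o,ko)\geq L-12\theta$. If $u$ is transverse to $x$ and $kx$, these are the points substituted for $o$ and $ko$. The normalisation \eqref{eq:nodrift} only decreased the distances.
\end{proof}

\section{From deep to strongly deep fillings}\label{sec:strong}

\begin{proposition}\label{prop:strong}
Suppose that a filling is $240r\theta$-deep. Then $(\Y,\perp)$ carries a projection system with constant $2$ for which the filling is strongly $80$-deep.
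\end{proposition}

Let $\sigma$ be a simplex and $v\in\lk\sigma$. Let $\Gamma_v^\sigma$ be the graph on the points transverse to $v$ in which $x$ and $y$ are joined when
\[d_w(x,y)\leq3\theta\quad\text{for all $w\in\st v\cap\lk\sigma$ transverse to both $x$ and $y$.}\]
Let $\rho^\sigma_v$ be its path metric, with values in $[0,\infty]$. For $v\notin\lk\sigma$ put $\rho_v^\sigma=0$.

\begin{lemma}
The functions $\rho^\sigma_v$ form a projection system for $G_\sigma$ with constant $2$.
\end{lemma}

\begin{proof}
We omit the superscript. Vertices of $\Gamma_v$ that are not transverse to each other are at distance at most $1$, which gives (P1). Next observe that
\begin{equation}\label{eq:behind}
d_z(x,u)>2\theta\quad\Longrightarrow\quad\rho_u(x,z)\leq1.
\end{equation}
Indeed, if $w\in\st u$ is transverse to $x$ and $z$, then $d_z(w,u)\leq\theta$. Hence $d_z(x,w)>\theta$ and $d_w(x,z)\leq\theta$.

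If $\rho_v(x,u)>2$, there is $z\in\st v$ with $d_z(x,u)>3\theta$. Then $\rho_u(x,v)\leq\rho_u(x,z)+\rho_u(z,v)\leq2$, which is (P2).

For (P3), fix $x,y$ and let $U$ be the finite set of $w$ with $d_w(x,y)>\theta$. Suppose that $u\tv v$, that $\rho_u(x,y)$ and $\rho_v(x,y)$ exceed $2$, and that $U\cap\st u=U\cap\st v$. The sequence $x,u,y$ is not a path in $\Gamma_v$. After exchanging $x$ and $y$ if necessary, there is $z\in\st v$ with $d_z(x,u)>3\theta$. Since $z\notin\st u$, we have $z\notin U$. So either $z$ is not transverse to $y$, or $d_z(y,u)>2\theta$. In both cases $\rho_u(z,y)\leq1$, and \eqref{eq:behind} gives the contradiction $\rho_u(x,y)\leq2$. Thus the points $v$ with $\rho_v(x,y)>2$ and a given set $U\cap\st v$ form a simplex. There are at most $r2^{|U|}$ such points in all.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strong}]
Put $\ell_j=80+24j$. We prove by downward induction on $|\sigma|$ that
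\begin{equation}\label{eq:claim}
\rho_v^\sigma(x,tbcx)\geq\ell_{|\sigma|}
\end{equation}
for all $v\in\lk\sigma$, $x\tv v$, $t\in N_v\sm\{1\}$, $b\in N_\sigma$ and $c\in K(\lk(\sigma\cup\{v\}))$. The case $\sigma=\emptyset$ is the proposition, and the case $|\sigma|=r$ is vacuous.

Put $\tau=\sigma\cup\{v\}$ and $a=tb\in N_\tau$. Apply Lemma \ref{lem:quot} to $\rho^\tau$, with $Q_u=N_\tau$ for $u\in\lk\tau$ and $Q_u=1$ otherwise, and call the result $\rho'$. By induction, the groups $N_u$ with $u\in\lk\tau$ form a strongly $\ell_{|\tau|}$-deep filling for $G_\tau$ and $\rho'$. Corollary \ref{cor:short} therefore reduces $c$ to $1$, with the constant $\ell_{|\tau|}-24=\ell_{|\sigma|}$.

Suppose that $x=x_0,\dots,x_m=acx$ is a path in $\Gamma_v^\sigma$ with $m<\ell_{|\sigma|}$. Let $c\mapsto sc$ be the first move, with $s\in N_u$ and $u\in\lk\tau$. If $u$ were transverse to all $x_i$, it would be transverse to $x$ and $cx$, since $a$ fixes $u$. The path would also be a path in $\Gamma_u^\tau$, because $\lk\tau\subseteq\st v\cap\lk\sigma$. This gives $\rho'_u(x,cx)\leq m<\ell_{|\sigma|}$, contrary to the choice of the move.

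So $s$ fixes some $x_i$. It also preserves $\Gamma_v^\sigma$ and commutes with $a$. Hence $x_0,\dots,x_i,sx_{i+1},\dots,sx_m$ is a path of length $m$ from $x$ to $a(sc)x$. Repeating this for every move, we obtain a path of length $m$ from $x$ to $ax$. Each edge has $d_v$-length at most $3\theta$, so
\[d_v(x,tbx)<3\theta\ell_{r-1}=(168+72r)\theta\leq240r\theta.\]
This contradicts deepness and proves \eqref{eq:claim}.
\end{proof}

\section{Cohomology of the fillings}\label{sec:coh}

The conclusions of Theorems \ref{thm:A} and \ref{thm:B} do not mention the distances. By Proposition \ref{prop:strong} we may thus assume that the filling is strongly $40\theta$-deep. Its restrictions to $\st\sigma$ and to $\lk\sigma$ are then strongly $40\theta$-deep fillings for $G_\sigma$. Fix a sequence as in Proposition \ref{prop:exist}. Theorem \ref{thm:B}(i) is Proposition \ref{prop:tower}(c).

\subsection{Stabilisers}

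\begin{lemma}\label{lem:stab}
Let $\sigma,\tau$ be simplices.
\begin{enumerate}
\item[(a)] $K_\sigma$ fixes $\sigma$ pointwise, and $K_\sigma=K(\st\sigma)=N_\sigma\times K(\lk\sigma)$.
\item[(b)] If $t\in N_\sigma$ fixes $x$, then $t\in N_{\sigma\cap\st x}$.
\item[(c)] $N_\sigma\cap N_\tau=N_{\sigma\cap\tau}$ and $N_\sigma\cap P_\alpha=N_{\sigma\cap W_\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:deep}, (P0) and (P1), we have $N_v\cap K(\lk v)=1$, and (b) holds. By Proposition \ref{prop:tower}(a), an element of $K_\sigma$ lies in $K(\st v)$ for every $v\in\sigma$, and so fixes $v$. Apply this to the filling restricted to $\st v$, and continue through the vertices of $\sigma$. This proves (a).

For (c), let $t\in N_\sigma$ lie in $N_\tau$, or in $P_\alpha$. Let $v\in\sigma$ lie outside $\tau$, or outside $W_\alpha$, respectively. Since $t$ fixes $v$, part (b) or Proposition \ref{prop:tower}(a) gives $t\in K(\lk v)$. So the $N_v$-coordinate of $t$ lies in $K(\lk v)$ and is trivial.
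\end{proof}

Part (a) contains Theorem \ref{thm:B}(ii).

\subsection{A contractible quotient}
Call a simplex \emph{active} if $N_v\neq1$ for all its points. Let $\cF$ be the family of subgroups of the groups $N_\sigma$. Let $\Omega$ be the disjoint union of the sets $K/N_\sigma$ over active $\sigma$, and let $E=\Omega*\Omega*\cdots$ be the infinite join. For $J\leq K$, the fixed set $E^J$ is contractible if $J\in\cF$ and empty otherwise.

By Lemma \ref{lem:stab}(c), the stabiliser of a cell $e$ is $N_{\sigma(e)}$ for a unique active $\sigma(e)$. An active $\tau$ lies in $\sigma(e)$ exactly when $e\subseteq E^{N_\tau}$. We use the equivariant Whitehead theorem: a map of equivariant CW complexes that is a weak equivalence on all fixed sets is an equivariant homotopy equivalence.

\begin{proposition}\label{prop:contr}
For every simplex $\tau$, the space $E^{N_\tau}/K_\tau$ is contractible. In particular, so is $E/K$.
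\end{proposition}

\begin{proof}
If $J\in\cF$ and $J\leq K_\tau$, then $JN_\tau\in\cF$ by Lemma \ref{lem:stab}(b). Hence
\begin{equation}\label{eq:incl}
E^{N_\tau}\hookrightarrow E\quad\text{is a $K_\tau$-homotopy equivalence.}
\end{equation}

We show by induction that $E/P_\alpha$ is contractible. This is clear for $\alpha=0$. If $\alpha$ is a limit, every finite subcomplex of $E/P_\alpha$ lifts to $E/P_\beta$ for some $\beta<\alpha$, so its inclusion is null-homotopic.

For the successor step, let $T$ be the Bass--Serre tree of $P_{\alpha+1}=P_\alpha*_C(C\times N_v)$. Each $N_w$ with $w\in W_{\alpha+1}$ fixes a vertex of $T$, and finitely many commuting elliptic subgroups have a common fixed point. By Lemma \ref{lem:stab}(c), every member of $\cF$ contained in $P_{\alpha+1}$ therefore has a non-empty fixed subtree. So $E\times T\to E$ is a $P_{\alpha+1}$-homotopy equivalence. Consequently $E/P_{\alpha+1}$ is homotopy equivalent to the double mapping cylinder of
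\[E/P_\alpha\longleftarrow E/C\longrightarrow E/(C\times N_v).\]
By \eqref{eq:incl}, the right-hand map is equivalent to $E^{N_v}/C\to E^{N_v}/(C\times N_v)$, which is a homeomorphism. Thus $E/P_{\alpha+1}\simeq E/P_\alpha$, and it follows that $E/K$ is contractible.

The filling restricted to $\st\tau$ generates $K_\tau$. By Lemma \ref{lem:stab}(b), its family consists of the members of $\cF$ contained in $K_\tau$. Its infinite join is therefore $K_\tau$-homotopy equivalent to $E$. So $E/K_\tau$ is contractible, and \eqref{eq:incl} finishes the proof.
\end{proof}

\subsection{The spectral sequence}

\begin{proof}[Proof of Theorem \ref{thm:B}(iii) and Theorem \ref{thm:A}(i)]
The action on the contractible complex $E$ gives a spectral sequence converging to $H_*(K;\Z)$, with $E^1_{p,q}$ the sum of the groups $H_q(N_{\sigma(e)};\Z)$ over the $p$-cells of $E/K$. By Lemma \ref{lem:stab}(a), $K_\tau$ acts trivially on the homology of $N_\tau$. So \eqref{eq:split} splits each row, as a chain complex, into
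\[E^1_{*,q}=\bigoplus_{\tau\in\cC/K\text{ active}}\hH_q(N_\tau)\otimes C_*(E^{N_\tau}/K_\tau).\]
By Proposition \ref{prop:contr}, $E^2$ is concentrated in the column $p=0$. Since $\hH_q(N_\tau)=0$ for inactive $\tau$, the inclusions induce an isomorphism
\begin{equation}\label{eq:hom}
\Big(\bigoplus_{\tau\in\cC}\hH_q(N_\tau)\Big)_K\xrightarrow{\ \cong\ }H_q(K;\Z).
\end{equation}
In cohomology the rows are the products of the complexes $C^*(E^{N_\tau}/K_\tau;\hH^q(N_\tau;A))$. In the same way, restriction followed by projection gives
\[H^q(K;A)\xrightarrow{\ \cong\ }\Big(\prod_{\tau\in\cC}\hH^q(N_\tau;A)\Big)^K.\]
Both maps are $G$-equivariant. Grouping the simplices into $G$-orbits gives Theorem \ref{thm:B}(iii). Substituting this into the Lyndon--Hochschild--Serre spectral sequence of $K\lhd G$ and applying Shapiro's lemma, as in \cite{PS}, gives Theorem \ref{thm:A}(i).
\end{proof}

\subsection{Excision}

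\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
By Lemma \ref{lem:stab}(a), $D(\cC)_K=D(\bc)$. We claim that the augmentation
\begin{equation}\label{eq:qi}
(R\otimes D(\cC))_K\longrightarrow D(\bc)
\end{equation}
is a quasi-isomorphism. The homology of the source is computed by a spectral sequence whose term $E^1_{p,q}$ is the sum of the groups $H_q(K_\sigma;\Z)$ over $\sigma\in\cC/K$ with $|\sigma|=p$. The row $q=0$ is $D(\bc)$.

Let $q>0$. Apply \eqref{eq:hom} to the fillings restricted to the sets $\st\sigma$. These isomorphisms are induced by inclusions, so they commute with the face maps. The conditions $\tau\subseteq\st\sigma$ and $\sigma\subseteq\st\tau$ are equivalent. Exchanging the two sums gives
\[E^1_{*,q}=\bigoplus_{\emptyset\neq\tau\in\cC/K}\hH_q(N_\tau)\otimes D(\cC_\tau)_{K_\tau},\]
where $\cC_\tau$ is the subcomplex spanned by $V\cap\st\tau$. This is a cone on any point of $\tau$, and $K_\tau$ fixes that point. So $D(\cC_\tau)$ is $K_\tau$-equivariantly contractible and the row is exact. This proves the claim.

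The source of \eqref{eq:qi} is therefore a free $\Z\bg$-resolution of $D(\bc)$. Applying $\Hom_{\bg}(-,A)$ to it gives $\Hom_G(R\otimes D(\cC),A)$, and applying $-\otimes_{\bg}A$ gives $(R\otimes D(\cC))\otimes_GA$.
\end{proof}

\begin{remark}\label{rem:any}
The claim about \eqref{eq:qi} concerns only the action of $K$. So excision holds for any group that contains $K$ as a normal subgroup and extends its action on $\cC$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:fin}]
Excision gives a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^n(G,\cC;A)\to H^n(\bg;A)\to H^n_{\bg}(\bc;A)\to\cdots.
\end{equation}
Part (i) follows from the spectral sequences of Section \ref{sec:rel}.

For (ii) we use two standard facts. A group is of type $FP_\infty$ if and only if its cohomology commutes with direct limits \cite[Section VIII.4]{Bro}. The quotient of an $FP_\infty$ group by a normal $FP_\infty$ subgroup is $FP_\infty$ \cite[Proposition 2.7]{Bie}.

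We show by downward induction on $|\sigma|$ that $\bg_\sigma$ is $FP_\infty$. The group $G_\sigma/N_\sigma$ contains $K(\lk\sigma)$ as a normal subgroup with quotient $\bg_\sigma$. It acts on the link of $\sigma$ in $\cC$ with finitely many orbits of simplices. The stabiliser of a simplex $\tau$ has finite index in $G_{\sigma\cup\tau}$ before $N_\sigma$ is factored out, so it is $FP_\infty$. For $\tau\neq\emptyset$, its image in $\bg_\sigma$ has finite index in $\bg_{\sigma\cup\tau}$, so it is $FP_\infty$ by induction. By Remark \ref{rem:any}, the sequence \eqref{eq:les} holds for this action. Its outer terms commute with direct limits, and hence so does $H^*(\bg_\sigma;-)$.
\end{proof}

\section{Some applications}\label{sec:app}

\subsection{Hyperbolically embedded subgroups}
Let $\{H_\lambda\}$ be weakly hyperbolically embedded in $(G,X)$, with relative Cayley graph $\Gamma$ and relative metrics $\widehat d_\lambda$. By \cite[Proposition 4.14]{DGO} there is $D>0$ such that, if a side of a geodesic $j$-gon in $\Gamma$ is an isolated $H_\lambda$-component, then its $\widehat d_\lambda$-length is at most $jD$. Let $\Y=\bigsqcup_\lambda G/H_\lambda$, with no orthogonal pairs. We exclude the trivial case where $\Y$ has fewer than two points.

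\begin{proposition}\label{prop:he}
The set $\Y$ carries a projection system of rank one with $\theta=6D$. If $N_\lambda\lhd H_\lambda$ and $\widehat d_\lambda(1,t)\geq240D$ for all $t\in N_\lambda\sm\{1\}$, then the groups $N_{gH_\lambda}=gN_\lambda g^{-1}$ form a sufficiently deep filling.
\end{proposition}

\begin{proof}
Transport $\widehat d_\lambda$ to each coset $v$ of $H_\lambda$. An \emph{edge of $v$} is an $H_\lambda$-edge with endpoints in $v$. For $x\neq v$, let $p_v(x)$ be the set of endpoints in $v$ of shortest paths from $x$ to $v$. Such paths contain no edge of $v$. Put $d_v(x,y)=\diam(p_v(x)\cup p_v(y))$.

Two such paths, an edge of $x$ and an edge of $v$ form a quadrilateral in which the last edge is isolated. Hence $\diam p_v(x)\leq4D$, which is (P1). In the same way, if some shortest path from $x$ to $y$ contains no edge of $v$, a hexagon shows that $d_v(x,y)\leq6D$. This gives (P3). It also shows that $d_v(x,u)>6D$ forces $v$ to be strictly closer to $x$ than $u$ is, which gives (P2).

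Finally, for $p\in p_v(x)$ and $t\in N_v\sm\{1\}$ we have $d_v(x,tx)\geq\widehat d_\lambda(1,p^{-1}tp)\geq40\theta$. Links of points are empty, so the filling is strongly $40\theta$-deep.
\end{proof}

Here $K_v=N_v$, so $\bg_v\cong H_\lambda/N_\lambda$. Thus Theorem \ref{thm:A} specialises to Theorem \ref{thm:PS}.

\subsection{Mapping class groups}
For a connected essential subsurface $Y$ other than a pair of pants, let $X_Y$ be its curve graph and $\pi_Y$ the subsurface projection. Annuli are allowed. Below, ``bounded'', ``close'' and ``large'' refer to constants that depend only on $S$ and $f_1,\dots,f_m$. We use the following standard facts.
\begin{enumerate}
\item[(S1)] Each $X_Y$ is hyperbolic. Disjoint curves that cut $Y$ have close projections. If $Z$ is nested in $Y$ and $\gamma$ cuts $Z$, then some curve of $\pi_Y(\gamma)$ cuts $Z$ and projects close to $\pi_Z(\gamma)$ \cite{MM1,MM2}.
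\item[(S2)] If $Z$ is properly nested in $Y$, a geodesic of $X_Y$ all of whose vertices cut $Z$ has bounded projection to $X_Z$ \cite[Theorem 3.1]{MM2}.
\item[(S3)] If $Y$ and $Z$ overlap and $\gamma$ cuts both, then $\pi_Y(\gamma)$ is close to $\pi_Y(\partial Z)$, or $\pi_Z(\gamma)$ is close to $\pi_Z(\partial Y)$ \cite{Beh}.
\item[(S4)] Two given curves have large projection distance in only finitely many subsurfaces \cite[Section 5]{BBF}.
\item[(S5)] A pseudo-Anosov class of $Y$ is loxodromic on $X_Y$, and the stabiliser of its laminations acts on $X_Y$ through a virtually cyclic group. Among the translates of finitely many quasi-axes, two with different pairs of laminations have bounded nearest point projections to each other \cite{MM1,BF}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\Y$ be the union of the $\Mod(S)$-orbits of the $\Lambda(f_i)$, and let $V$ be the union of their $G$-orbits. Each $v\in\Y$ has a support $Y_v$. Distinct points are orthogonal if their supports can be made disjoint. Axiom (P0) is clear. By the first assumption of the theorem, the formula $N_{g\Lambda(f_i)}=g\langle f_i^{n_i}\rangle g^{-1}$, for $g\in G$, defines a filling.

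If $Y_v$ is an annulus, let $A_v$ consist of its core. Otherwise let $A_v\subseteq X_{Y_v}$ be the orbit of a curve under the stabiliser of $v$, chosen equivariantly in $v$. By (S5) it is a quasi-line, and it is the orbit of a finite set of curves filling $Y_v$ under a pseudo-Anosov block. Its projection to any $X_Z$ with $Z\neq Y_v$ is bounded. For $Z$ nested in $Y_v$ this follows from (S2) and periodicity. Otherwise it follows from (S1), by comparison with $\partial Y_v$.

For $x\tv v$, let $p_v(x)$ be the non-empty set $\pi_{Y_v}(A_x)$ if $Y_v$ is an annulus, and the nearest point projection of this set to $A_v$ otherwise. It is bounded, by the previous paragraph and (S5). Put $d_v(x,y)=\diam(p_v(x)\cup p_v(y))$. Up to a bounded error, $p_v(x)$ can be computed from any one curve of $A_x$ that cuts $Y_v$. In particular, (P1) follows from (S1).

For (P2), let $u,v,x$ be pairwise transverse. Choose $\gamma\in A_x$ cutting both $Y_u$ and $Y_v$. If $A_x$ is infinite, any curve far enough along it will do. We show that one of $d_u(x,v)$ and $d_v(x,u)$ is bounded.
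\begin{itemize}
\item If $Y_u$ and $Y_v$ overlap, use (S3).
\item Let $Y_u=Y_v$, and let $d_u(x,v)$ be large. By hyperbolicity, a geodesic from $\pi_{Y_v}(\gamma)$ to a nearest point of $A_v$ passes close to $A_u$.
\item Let $Y_u$ be properly nested in $Y_v$, and let $d_u(x,v)$ be large. Take $\gamma'\in\pi_{Y_v}(\gamma)$ as in (S1), and a curve of $A_v$ that cuts $Y_u$ and is close to the projection of $\gamma'$ to $A_v$. By (S2), a geodesic between these two curves passes close to $A_u$. The opposite nesting is symmetric.
\end{itemize}
In the last two cases the whole geodesic projects to $A_v$ close to $p_v(x)$, so $d_v(x,u)$ is bounded.

For (P3), choose finite subsets of $A_x$ and $A_y$ that fill the supports. If $d_v(x,y)$ is large, then two curves $\alpha,\beta$ from these sets have large projection distance in $Y_v$. By (S4) this leaves finitely many possibilities for $Y=Y_v$. If $Y$ is not an annulus, then $A_v$ stays close to a long subsegment of a fixed geodesic from $\pi_Y(\alpha)$ to $\pi_Y(\beta)$. By (S5), each of the finitely many long subsegments determines at most one $v$. So we have a projection system, whose constant does not depend on the $n_i$.

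We now check \eqref{eq:deep}. Since $p_v$ is equivariant, it suffices to bound from below the displacement of $tc$ on $X_{Y_v}$. The element $t$ has stable translation length at least $\varepsilon\min_in_i$, for a fixed $\varepsilon>0$. If $Y_v$ is not an annulus, then $c$ acts trivially on $X_{Y_v}$.

Let $Y_v$ be an annulus with core $\gamma$, and let $u\perp v$. Then $N_u$ has a bounded orbit in $X_{Y_v}$. Indeed, either it fixes a curve crossing $\gamma$, or $\gamma$ is a boundary curve of the support of an untwisted block. By hyperbolicity, $N_u$ has an orbit of uniformly bounded diameter. It commutes with the twist about $\gamma$, which acts coboundedly, so all its orbits are uniformly bounded. As $c$ is a product of fewer than $r$ elements of such groups, it moves each point of $X_{Y_v}$ a bounded distance. Hence the filling is $240r\theta$-deep once all $n_i$ are large.

We have $N_\sigma\cong\Z^{|\sigma|}$ for $\sigma\in\cC$. So $\hH_q(N_\sigma)$ is infinite cyclic for $q=|\sigma|$ and zero otherwise, and (i) follows from \eqref{eq:hom}.

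For (ii), there are finitely many orbits of systems of disjoint subsurfaces. The points with a given support form finitely many orbits under the mapping classes supported there. So $\cC/G$ is finite. Cutting along the boundaries of the supports shows that $G_\sigma$ is virtually an extension, with finitely generated free abelian kernel, of a product of virtually cyclic groups and mapping class groups. It is therefore of type $FP_\infty$, and Corollary \ref{cor:fin}(ii) applies.
\end{proof}

\begin{thebibliography}{BHMS24}

\bibitem[BBF15]{BBF} M.~Bestvina, K.~Bromberg and K.~Fujiwara, Constructing group actions on quasi-trees and applications to mapping class groups, \emph{Publ. Math. IH\'ES} 122 (2015).

\bibitem[Beh06]{Beh} J.~Behrstock, Asymptotic geometry of the mapping class group and Teichm\"uller space, \emph{Geom. Topol.} 10 (2006).

\bibitem[BF02]{BF} M.~Bestvina and K.~Fujiwara, Bounded cohomology of subgroups of mapping class groups, \emph{Geom. Topol.} 6 (2002).

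\bibitem[BHMS24]{BHMS} J.~Behrstock, M.~Hagen, A.~Martin and A.~Sisto, A combinatorial take on hierarchical hyperbolicity and applications to quotients of mapping class groups, \emph{J. Topol.} 17 (2024).

\bibitem[Bie81]{Bie} R.~Bieri, \emph{Homological dimension of discrete groups}, 2nd ed., Queen Mary College, 1981.

\bibitem[Bro82]{Bro} K.~Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem[CM22]{CM} M.~Clay and J.~Mangahas, Hyperbolic quotients of projection complexes, \emph{Groups Geom. Dyn.} 16 (2022).

\bibitem[CMM21]{CMM} M.~Clay, J.~Mangahas and D.~Margalit, Right-angled Artin groups as normal subgroups of mapping class groups, \emph{Compos. Math.} 157 (2021).

\bibitem[Dah18]{Dah} F.~Dahmani, The normal closure of big Dehn twists and plate spinning with rotating families, \emph{Geom. Topol.} 22 (2018).

\bibitem[DGO17]{DGO} F.~Dahmani, V.~Guirardel and D.~Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, \emph{Mem. Amer. Math. Soc.} 245 (2017).

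\bibitem[DHS21]{DHS} F.~Dahmani, M.~Hagen and A.~Sisto, Dehn filling Dehn twists, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 151 (2021).

\bibitem[FS26]{FFS} F.~Fournier-Facio and R.~Sauer, Kazhdan groups of dimension $16$ with prescribed second $\ell^2$-Betti number, arXiv:2601.00074.

\bibitem[GM08]{GM} D.~Groves and J.~Manning, Dehn filling in relatively hyperbolic groups, \emph{Israel J. Math.} 168 (2008).

\bibitem[MM99]{MM1} H.~Masur and Y.~Minsky, Geometry of the complex of curves I: Hyperbolicity, \emph{Invent. Math.} 138 (1999).

\bibitem[MM00]{MM2} H.~Masur and Y.~Minsky, Geometry of the complex of curves II: Hierarchical structure, \emph{Geom. Funct. Anal.} 10 (2000).

\bibitem[MS26]{MS} G.~Mangioni and A.~Sisto, Cusped spaces for hierarchically hyperbolic groups, and applications to Dehn filling quotients, arXiv:2602.23275.

\bibitem[Osi07]{Osi} D.~Osin, Peripheral fillings of relatively hyperbolic groups, \emph{Invent. Math.} 167 (2007).

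\bibitem[PS19]{PS} N.~Petrosyan and B.~Sun, Cohomology of group theoretic Dehn fillings II, arXiv:1908.01290.

\bibitem[Sun20]{Sun} B.~Sun, Cohomology of group theoretic Dehn fillings I: Cohen--Lyndon type theorems, \emph{J. Algebra} 542 (2020).

\bibitem[Wan21]{Wan} O.~Wang, A spectral sequence for Dehn fillings, \emph{Algebr. Geom. Topol.} 21 (2021).

\end{thebibliography}

\end{document}
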